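\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=cyan]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\dd}{\mathrm{d}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathsf{D}_\alpha}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Sharp mean-field limit and anomalous angular noise for an ant active matter model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large-population limit of the particle system behind the curvature model of ant trail formation, with elliptic pheromone field, for all values of the parameters. Each of the $N$ ants deposits pheromone on a disc of radius $\eps_N\to0$, and point ants, $\eps_N=0$, are allowed. When the anticipation parameter is positive, the PDE studied in the literature is the limit if and only if $\log(1/\eps_N)=o(N)$. Otherwise, close encounters produce an additional collision term, which we compute. For point ants it is a half-Laplacian in the angle, multiplied by the local density. This term changes the collective behavior. For large anticipation, where the PDE has an unstable homogeneous state, every solution of the true limit equation becomes homogeneous, and propagation of chaos holds uniformly in time.
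\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks which colonies of ants are described by the nonlinear PDE
\begin{subequations}\label{eq:PDE}
\begin{align}
\partial_t f&=\sigma_x\Delta_x f+\sigma_\theta\partial_{\theta\theta}f-\lambda v\cdot\nabla_x f-\chi\,\partial_\theta(\B[\rho]f),\\
\B[\rho]&=v^\perp\cdot\nabla_x c+\tau\,v^\perp\cdot(\nabla_x^2c)\,v,\\
\gamma c-\sigma_c\Delta_x c&=\rho=\int f\,\dd\theta .
\end{align}
\end{subequations}
The unknown $f$ is a probability density on $\Omega=\T^2_1\times\T_{2\pi}$, and $v=v_\theta=(\cos\theta,\sin\theta)$, $v^\perp=\partial_\theta v$. The constants $\sigma_x,\sigma_\theta,\sigma_c,\lambda,\gamma,\chi$ are positive, and $\tau\ge0$ is the anticipation parameter.

The equation is meant to be the limit as $N\to\infty$ of the system
\begin{subequations}\label{eq:SDE}
\begin{align}
\dd X^i_t&=\lambda v_{\Theta^i_t}\,\dd t+\sqrt{2\sigma_x}\,\dd\mathsf w^i_t,\\
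\dd\Theta^i_t&=\frac{\chi}{N}\sum_{j\ne i}b_{\eps_N}(X^i_t-X^j_t,\Theta^i_t)\,\dd t+\sqrt{2\sigma_\theta}\,\dd\widetilde{\mathsf w}^i_t,
\end{align}
\end{subequations}
driven by independent Brownian motions. Here $b_\eps=\B[\varphi_\eps]$ is the torque exerted by one ant. The profile $\varphi_\eps=\eps^{-2}\varphi(\cdot/\eps)$ comes from a smooth radial probability density $\varphi$ supported in the unit disc. Point ants correspond to $\eps=0$, with $b_0=\B[\delta_0]$ away from the origin.

\textbf{Introduction of the model.} The model is due to Bertucci, Rakotomalala and Toma\v{s}evi\'c \cite{BRT}. Ants move at speed $\lambda$ and turn towards the pheromone gradient that they anticipate at distance $\tau$ ahead. In simulations, anticipation turns aggregation spots into lanes \cite{BRT,BBW,BSW}. Rakotomalala and de Wit constructed the global attractor of \eqref{eq:PDE} in \cite{RW25}, and branches of spot and lane stationary solutions in \cite{RW26}. These results bear on ants through the link between \eqref{eq:SDE} and \eqref{eq:PDE}, which has so far been formal. The convergence problem is raised in \cite{BRT}, where the chemical is parabolic. There, the point model and the model with a shrinking deposition area are expected to have the same limit.

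The obstacle is that, for $\tau>0$, the kernel $b_0$ has size $|z|^{-2}$ and is not integrable. We show that this obstacle is real. If $N^{-1}\log(1/\eps_N)\to\alpha\in[0,\infty]$, the limit of \eqref{eq:SDE} is
\begin{equation}\label{eq:lim}
\partial_t f=\sigma_x\Delta_x f+\sigma_\theta\partial_{\theta\theta}f-\lambda v\cdot\nabla_x f-\chi\,\partial_\theta(\B[\rho]f)-\rho\,\D f,
\end{equation}
where $\D$ is the Fourier multiplier in $\theta$ given by
\begin{equation}\label{eq:D}
\D=\kappa\,|\partial_\theta|\tanh\Big(\frac{\alpha\kappa}{4\pi\sigma_x}|\partial_\theta|\Big),\qquad \kappa=\frac{\chi\tau}{2\sqrt2\,\sigma_c}.
\end{equation}
Thus $\mathsf D_0=0$, while $\mathsf D_\infty=\kappa|\partial_\theta|$ for point ants.

Here is a heuristic explanation. Two planar Brownian particles come within distance $e^{-s}$ with probability of order $1/s$. During such an encounter, the torque turns each of them by a random angle of order $s/N$. An ant has $N-1$ partners, so it makes turns of order one at a rate of order one.

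\textbf{State of the art.} Propagation of chaos is classical for smooth kernels \cite{Sz} and for moderate interactions \cite{Oe}. It is known for several singular kernels, including the vortex and Keller--Segel kernels \cite{FHM,JW,FJ} and square-integrable forces in second-order systems \cite{BDJ}. For recent progress see \cite{CRT,NN,NS}. To our knowledge, none of these results applies to \eqref{eq:SDE} with $\tau>0$ and $\eps_N=0$.

Two earlier lines of work are close to ours. The first starts from Spitzer's Cauchy law for Brownian windings \cite{Sp}. Sauzedde \cite{Sa1,Sa2} proved that the average winding of a Brownian path around a dense Poisson cloud is asymptotically Cauchy. The half-Laplacian in \eqref{eq:lim} has the same origin, but here the cloud moves and interacts, and the torque depends on the angle that it drives. The second is the work of Hammond and Rezakhanlou \cite{HR} on planar coagulation in the regime $N\sim\log(1/\eps)$. We borrow from it the use of a two-body corrector, which is an instance of the perturbed test function method \cite{PSV}. The fact that bounded speed controls the spatial density, whatever the torque, is taken from \cite{BRT,BBW}.

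\textbf{Structure of the paper.} Section~\ref{sec:prel} collects estimates on the kernel and on the positions of the ants. The results are stated in Section~\ref{sec:main}. In Section~\ref{sec:two} we solve the two-body problem, from which $\D$ emerges. In Section~\ref{sec:emp} we build a corrected test function for the $N$-body problem and prove the limit theorem. Section~\ref{sec:stab} treats large anticipation. The Appendix contains uniqueness and regularity for \eqref{eq:lim}, and an eigenvalue computation.

\section{Preliminaries}\label{sec:prel}

\subsection{Notations and weak formulation}

We write $\mathcal P(\Omega)$ for the probability measures on $\Omega$. Enumerating the characters $\psi_1,\psi_2,\dots$ of $\Omega$, we metrize weak convergence by $d(\mu,\mu')=\sum_m2^{-m}|\langle\mu-\mu',\psi_m\rangle|$. The empirical measure of \eqref{eq:SDE} is $\mu^N_t=\frac1N\sum_i\delta_{(X^i_t,\Theta^i_t)}$, and $\rho^N_t$ is its spatial marginal. The $L^p$ norm is $\|\cdot\|_p$. Constants $C$ never depend on $N$. We set
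\[
\A_0=\sigma_x\Delta_x+\sigma_\theta\partial_{\theta\theta}+\lambda v\cdot\nabla_x,\qquad
\A[\rho]=\A_0+\chi\B[\rho]\partial_\theta-\rho\,\D .
\]

\begin{definition}
A \textbf{weak solution} of \eqref{eq:lim} is a continuous curve $t\mapsto f_t\in\mathcal P(\Omega)$, whose spatial marginal $\rho_t$ is bounded in $L^2$ on bounded time intervals, such that for every trigonometric polynomial $\psi$,
\[
\langle f_t,\psi\rangle=\langle f_0,\psi\rangle+\int_0^t\langle f_{t'},\A[\rho_{t'}]\psi\rangle\,\dd t'.
\]
\end{definition}

The integral makes sense because $\|\sup_\theta|\B[\rho]|\|_2\le C\|\rho\|_2$. Equation \eqref{eq:PDE} is the case $\alpha=0$.

\subsection{The interaction kernel}

Near the origin we write $z=|z|(\cos\phi,\sin\phi)$. Define
\[
a=\frac{\chi\tau}{2\pi\sigma_c},\qquad m(\varrho)=\int_{|y|<\varrho}\varphi,\qquad \zeta_0(\varrho)=m(\varrho)-\tfrac12\varrho\,m'(\varrho).
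\]
Then $\zeta_0=1$ on $[1,\infty]$, and $\zeta_0,\varrho\zeta_0',\varrho^2\zeta_0''$ are $O(\varrho^2)$ as $\varrho\to0$.

\begin{lem}\label{lem:kernel}
For $0\le\eps\le1/8$,
\begin{equation}\label{eq:split}
\chi b_\eps(z,\theta)=a\,\zeta_0\Big(\frac{|z|}{\eps}\Big)\frac{\sin2(\phi-\theta)}{|z|^2}\one_{|z|<1/4}+\beta_\eps(z,\theta).
\end{equation}
The remainder $\beta_\eps$ is a trigonometric polynomial of degree at most two in $\theta$. It satisfies $|\beta_\eps|\le C/|z|$ uniformly in $\eps$, and $\beta_\eps\to\beta_0$ in $L^1$ as $\eps\to0$.
\end{lem}

\begin{proof}
The Green function of $\gamma-\sigma_c\Delta$ is smooth away from $0$. For $|z|<1/2$ it equals $-\frac1{2\pi\sigma_c}\log|z|+G_1$, with $|\nabla G_1|+|z||\nabla^2G_1|\le C$. The radial function $u=\varphi_\eps*\log|\cdot|$ has radial derivative $u'=m(|z|/\eps)/|z|$. Hence
\[
-v^\perp\cdot(\nabla^2u)v=\Big(\frac{u'}{|z|}-u''\Big)\frac{\sin2(\phi-\theta)}2=\zeta_0\Big(\frac{|z|}\eps\Big)\frac{\sin2(\phi-\theta)}{|z|^2}.
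\]
All other terms are bounded by $C\varphi_\eps*|\cdot|^{-1}\le C/|z|$, and they converge for $z\neq0$.
\end{proof}

\subsection{Estimates on the positions}

Let $H_t=e^{t\sigma_x\Delta}$ on the $n$-dimensional unit torus.

\begin{lem}\label{lem:drift}
Let $(m_t)_{0\le t\le T}$ be a continuous curve of probability measures solving $\partial_tm=\sigma_x\Delta m-\nabla\cdot J$, with $|J_t|\le\lambda'm_t$. Then, with $C=C(n,\sigma_x,\lambda',T)$,
\[
m_t\le CH_{2t}m_0,\qquad \|m_t\|_{C^{1/2}}\le Ct^{-1/4}\|m_0\|_\infty .
\]
\end{lem}

\begin{proof}
The kernel $\mathsf h_t$ of $H_t$ satisfies $\mathsf h_t\le C\mathsf h_{2t}$ and $|\nabla\mathsf h_t|\le Ct^{-1/2}\mathsf h_{2t}$. By Duhamel's formula,
\[
m_t\le CH_{2t}m_0+C\int_0^t(t-t')^{-1/2}H_{2(t-t')}m_{t'}\,\dd t'.
\]
We iterate this inequality. The $k$-th term is at most $C^{k+1}(k!)^{-1/2}H_{2t}m_0$, and the mass of the remainder tends to zero. This proves the first bound. The second follows from the first, Duhamel's formula, and $\|\nabla H_t\|_{L^\infty\to C^{1/2}}\le Ct^{-3/4}$.
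\end{proof}

By It\^o's formula, the lemma applies to the joint law of the positions of any fixed number of ants. We work under the following hypothesis on the initial law.
\begin{itemize}
\item[(H)] The ants are exchangeable, and $(X^1_0,\dots,X^5_0)$ has a density bounded uniformly in $N$.
\end{itemize}

\begin{lem}\label{lem:hit}
Assume (H). System \eqref{eq:SDE} has a unique global strong solution, including when $\eps_N=0$. For $\varrho<1/4$,
\[
\Pp\big(|X^i_t-X^j_t|\le\varrho\text{ for some }i\ne j,\ t\le T\big)\le CN^2/\log(1/\varrho).
\]
The same holds for any kernel that is smooth away from $z=0$.
\end{lem}

\begin{proof}
The solution exists and is unique until the first time $t_*$ at which some pair is within distance $\varrho$. Continue the positions after $t_*$ without drift. By Lemma~\ref{lem:drift}, $Z_t=X^i_t-X^j_t$ has a bounded density. Take $u\ge0$ smooth away from $0$ and equal to $\log(1/|z|)$ for $|z|<1/4$. Then $|\Delta u|+|\nabla u|\le C/|z|$, so
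\[
\E u(Z_{T\wedge t_*})\le\E u(Z_0)+C\int_0^T\E|Z_t|^{-1}\dd t\le C .
\]
Markov's inequality and a sum over pairs give the estimate. Letting $\varrho\to0$ excludes collisions.
\end{proof}

Set $Z^j_t=X^1_t-X^j_t$. For a function $F$ on $\T^2_1$, write $[F]=N\|F\|_1+\sqrt N\|F\|_2$.

\begin{lem}\label{lem:mom}
Assume (H), and let $0<t\le T$. Indices range over $\{2,\dots,N\}$.
\begin{itemize}
\item[(a)] For at most four distinct indices $j_l$, we have $\E\prod_l|F_l(Z^{j_l}_t)|\le C\prod_l\|F_l\|_1$.
\item[(b)] In $L^2(\Pp)$, the norm of $\sum_jF(Z^j_t)$ is at most $C[F]$, and that of $\sum_{j\ne k}F(Z^j_t)F'(Z^k_t)$ is at most $C[F][F']$.
\item[(c)] If $F$ has zero integral and is supported in $\{|z|\le r\}$, then
\[
\Big\|\frac1N\sum_jF(Z^j_t)\Big\|_{L^2(\Pp)}\le C\big(t^{-1/8}r^{1/4}\|F\|_1+N^{-1/2}\|F\|_2\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:drift}, the density of $(Z^2_t,\dots,Z^5_t)$ is bounded by $C$, which gives (a) and remains true at $t=0$. Its $C^{1/2}$ norm is at most $Ct^{-1/4}$. For (b), expand the square, sort the terms according to which indices coincide, and use (a) and $\|FF'\|_1\le\|F\|_2\|F'\|_2$.

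In (c), the diagonal terms of the square contribute at most $CN^{-1}\|F\|_2^2$. Let $m_t$ be the density of $(Z^2_t,Z^3_t)$. Each off-diagonal expectation equals
\[
\iint F(z)\overline{F(z')}\,\big(m_t(z,z')-m_t(0,z')\big)\,\dd z\,\dd z',
\]
which is bounded by $Ct^{-1/4}r^{1/2}\|F\|_1^2$.
\end{proof}

\section{Statement of the Main Result}\label{sec:main}

From now on, $\eps_N\in[0,1/8]$ satisfies
\begin{equation}\label{eq:alpha}
\eps_N\to0,\qquad \frac1N\log\frac1{\eps_N}\to\alpha\in[0,\infty].
\end{equation}
Point ants are included, with $\alpha=\infty$.

\begin{thm}\label{thm:main}
Let $\sigma_x,\sigma_\theta,\sigma_c,\lambda,\gamma,\chi>0$ and $\tau\ge0$, and assume \eqref{eq:alpha}. Let $f^0\in\mathcal P(\Omega)$ have a bounded spatial density, and let the ants be initially independent with law $f^0$.

Then \eqref{eq:lim} has a unique global weak solution $f$ with datum $f^0$, which is smooth for $t>0$. For every $T>0$,
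\begin{equation}\label{eq:conv}
\lim_{N\to\infty}\ \sup_{0\le t\le T}\E\,d(\mu^N_t,f_t)=0 .
\end{equation}
\end{thm}

By exchangeability, the law at time $t$ of any $k$ ants then converges to $f_t^{\otimes k}$ \cite{Sz}.

\begin{cor}\label{cor:iff}
Suppose in addition that $f^0$ is not the uniform density $\frac1{2\pi}$, and fix $T>0$. The colony converges on $[0,T]$ to the solution of \eqref{eq:PDE} if and only if
\[
\tau=0\qquad\text{or}\qquad\log(1/\eps_N)=o(N).
\]
\end{cor}

The second theorem shows that the two limits differ qualitatively.

\begin{thm}\label{thm:flat}
Fix $\alpha\in(0,\infty]$ and $\sigma_x,\sigma_\theta,\sigma_c,\lambda,\gamma,\chi>0$. There is $\tau_0$ such that the following hold for every $\tau\ge\tau_0$.
\begin{itemize}
\item[(a)] There are $C,c_0>0$ such that every weak solution of \eqref{eq:lim} satisfies $\|f_t-\frac1{2\pi}\|_2\le Ce^{-c_0t}$ for $t\ge2$. In particular, \eqref{eq:lim} has no spot, no lane and no other non-constant stationary solution.
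\item[(b)] The convergence \eqref{eq:conv} holds with the supremum taken over all $t\ge0$.
\item[(c)] In contrast, the linearization of \eqref{eq:PDE} at $\frac1{2\pi}$ has a positive eigenvalue.
\end{itemize}
\end{thm}

We make three comments on these statements.

First, Theorem~\ref{thm:main} justifies \eqref{eq:PDE} far beyond the moderate regime. Any polynomial radius $\eps_N=N^{-q}$ is allowed, and so is $\eps_N=e^{-\sqrt N}$. No smallness of $\chi$ or $\tau$ is needed. For such colonies, the spots and lanes of \cite{RW26} are limits of the particle system on every bounded time interval.

Second, the new term is not a small correction. The coefficient $\kappa$ does not depend on $\sigma_x$, and $\kappa\rho$ has the same size as the anticipation torque $\chi\tau\nabla^2c$. For point ants, anticipation therefore creates angular noise of the same order as the alignment that it produces. Theorem~\ref{thm:flat} says that the noise wins at large $\tau$, which is the regime where simulations of the PDE show lanes. By Corollary~\ref{cor:iff}, when $\tau>0$ no non-constant stationary solution of \eqref{eq:PDE} is stationary for point ants.

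Third, the proof uses $\sigma_x>0$ and the elliptic equation for $c$. We do not treat the parabolic chemical of \cite{BRT}, and we give no rate of convergence.

\section{Two-Body Operator}\label{sec:two}

We begin by removing encounters that are too close to occur. Put
\[
\bar\eps=\max(\eps_N,e^{-N^3}),\qquad S=\log(1/\bar\eps)\le N^3,
\]
so that $S/N\to\alpha$. Let $\chi b^N$ be the right-hand side of \eqref{eq:split}, with $\zeta_0(|z|/\bar\eps)$ in the first term and $\beta_{\eps_N}$ as the second. Then $b^N=b_{\eps_N}$ for $|z|\ge e^{-N^3}$. By Lemma~\ref{lem:hit}, the systems driven by these two kernels coincide on $[0,T]$ with probability $1-O(1/N)$. Moreover,
\begin{equation}\label{eq:bL1}
\|b^N\|_1\le CN^3 .
\end{equation}

The relative position of two ants and the angle of the first are governed, to leading order, by
\[
\mathcal T=2\sigma_x\Delta_z+\frac\chi Nb^N(z,\theta)\,\partial_\theta .
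\]
We look for a $z$-dependent operator, acting on functions of $\theta$, which is almost annihilated by $\mathcal T$ near $z=0$.

Fix a trigonometric polynomial $\psi$ on $\Omega$, of degree $n_0$ in $\theta$. Every operator below maps trigonometric polynomials in $\theta$ to trigonometric polynomials. We restrict them to degree at most $n_0+10$ and regard them as finite matrices, with norm $|\cdot|$. Constants may depend on $\psi$. We assume $\tau>0$ until the end of the section. When $\tau=0$, Lemma~\ref{lem:corr} holds with $\Gamma_\eta=0$.

\subsection{Logarithmic coordinates}

Write $|z|=e^{-s}$, so that $\dd z=|z|^2\dd s\,\dd\phi$. Define
\[
\iota=\frac a{2\sigma_xN},\qquad \nu=\frac{\iota}{\sqrt8}=\frac\kappa{4\pi\sigma_xN},\qquad \zeta(s)=\zeta_0(e^{S-s}),\qquad V=\sin2(\phi-\theta)\,\partial_\theta .
\]
For $|z|<1/4$ we have
\begin{equation}\label{eq:Tlog}
\mathcal T=\frac{2\sigma_x}{|z|^2}\big(\partial_{ss}+\partial_{\phi\phi}+\iota\zeta V\big)+\frac1N\beta_{\eps_N}\partial_\theta .
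\end{equation}
A direct computation gives
\[
V^2=-\tfrac12|\partial_\theta|^2+V_4,\qquad V_4=-\tfrac12\cos4(\phi-\theta)\,\partial_{\theta\theta}-\sin4(\phi-\theta)\,\partial_\theta .
\]
As operator-valued functions of $\phi$, they satisfy $\partial_{\phi\phi}V=-4V$ and $\partial_{\phi\phi}V_4=-16V_4$.

Let $h=\frac14e^{-2|\cdot|}*\zeta$, which solves $-h''+4h=\zeta$ on $\mathbb R$, and let $q=\zeta h$. The properties of $\zeta_0$ give
\begin{equation}\label{eq:hq}
|g-\tfrac14\one_{s<S}|+|g'|+|g''|\le Ce^{-|s-S|}\qquad\text{for }g=h\text{ and }g=q.
\end{equation}
For $s\ge0$ we set
\[
U(s)=\frac{\cosh\big(\nu|\partial_\theta|(S-s)_+\big)}{\cosh(\nu|\partial_\theta|S)},\qquad
W(s,\phi)=\Big(I+\iota hV+\frac{\iota^2}{16}qV_4\Big)U(s).
\]
The function $U$ is $C^{1,1}$, and $U''=\nu^2|\partial_\theta|^2\one_{s<S}U$. Finally, let
\[
\omega(s)=e^{-\nu\min(s,S)-(s-S)_+},\qquad\text{so that}\quad\omega\le1,\quad\int_0^\infty\omega\,\dd s\le CN .
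\]

\begin{lem}\label{lem:cell}
We have $\int_0^{2\pi}W\dd\phi=2\pi U$, and
\begin{gather}
|W-I|\le C\min\Big(1,\frac{1+s}N\Big),\qquad|\nabla_{s,\phi}W|+|\Delta_{s,\phi}W|\le\frac{C\omega}N,\label{eq:Wb}\\
\int_0^\infty\!\!\int_0^{2\pi}\big|(\partial_{ss}+\partial_{\phi\phi}+\iota\zeta V)W\big|\,\dd\phi\,\dd s\le CN^{-2}.\label{eq:res}
\end{gather}
\end{lem}

\begin{proof}
The first claim holds because $V$ and $V_4$ have zero mean in $\phi$. Constant functions of $\theta$ are fixed by $U$ and killed by $V$ and $V_4$. On the other Fourier modes, $|U|\le2e^{-\nu\min(s,S)}$. Also $|U'|\le C\omega/N$ and $|U''|\le C\omega/N^2$. Together with \eqref{eq:hq}, this gives \eqref{eq:Wb}.

Expanding, we find
\begin{align*}
(\partial_{ss}+\partial_{\phi\phi}+\iota\zeta V)W={}&U''+\iota V\big[(h''-4h+\zeta)U+2h'U'+hU''\big]+\iota^2qV^2U\\
&+\frac{\iota^2}{16}V_4\big[(qU)''-16qU\big]+\frac{\iota^3}{16}\zeta qVV_4U .
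\end{align*}
We use the equation for $h$, the formula for $V^2$, and $\iota^2=8\nu^2$. The right-hand side becomes
\[
\nu^2|\partial_\theta|^2(\one_{s<S}-4q)U+\iota V(2h'U'+hU'')+\frac{\iota^2}{16}V_4(qU)''+\frac{\iota^3}{16}\zeta qVV_4U .
\]
Its norm is at most $C(N^{-2}e^{-|s-S|}+N^{-3}\omega)$, which proves \eqref{eq:res}.
\end{proof}

\subsection{Truncated correctors}

Let $\xi$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $N^{-3}\le\eta\le N^{-1/4}$ and $N$ large, define the corrector and the residual interaction by
\[
\Gamma_\eta(z)=\xi(|z|/\eta)\,(W-I),\qquad R_\eta=N\mathcal T(I+\Gamma_\eta).
\]
We write $L=\log N$ and $\mathcal C_\eta=\{\eta/2\le|z|<\eta\}$.

\begin{lem}\label{lem:corr}
Uniformly in $\eta\in[N^{-3},N^{-1/4}]$, the following hold.
\begin{itemize}
\item[(a)] $|\Gamma_\eta|\le C$, and $\|\Gamma_\eta\|_p\le C\eta^{2/p}L/N$ for $p=1,2$. Moreover,
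\[
\|\nabla\Gamma_\eta\|_1\le C\eta L/N,\qquad\|\nabla\Gamma_\eta\|_2\le CN^{-1/2},\qquad\|\Delta\Gamma_\eta\|_1\le C.
\]
\item[(b)] $R_\eta=\chi b^N\partial_\theta$ for $|z|\ge\eta$, and $|R_\eta|\le CL\eta^{-2}$ on $\mathcal C_\eta$. The $L^1$ norm of $R_\eta$ on $\{|z|<\eta/2\}$ is at most $C(N^{-1}+\eta)$. In particular, $\|R_\eta\|_1\le CL$.
\item[(c)] $\int_{\mathcal C_\eta}R_\eta\,\dd z\to-\D$ as $N\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:Wb}, $|\nabla_zW|\le C\omega/(N|z|)$ and $|\Delta_zW|\le C\omega/(N|z|^2)$. On $\mathcal C_\eta$ we have $|W-I|\le CL/N$. Integrating these bounds gives (a). They also give the bound on $\mathcal C_\eta$ in (b). On $\{|z|<\eta/2\}$ we have $I+\Gamma_\eta=W$, and the $L^1$ bound follows from \eqref{eq:Tlog}, \eqref{eq:res} and $|\beta_{\eps_N}|\le C/|z|$.

For (c), write $R_\eta=2\sigma_xN\Delta\Gamma_\eta+\chi b^N\partial_\theta+\chi b^N\partial_\theta\Gamma_\eta$. The singular part of $b^N$ has zero mean on circles. So the last two terms contribute $O(\eta+L/N)$ to the integral. Put $s_\eta=\log(2/\eta)$. By the divergence theorem, the first term contributes
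\[
2\sigma_xN\int_0^{2\pi}\partial_sW(s_\eta,\phi)\,\dd\phi=4\pi\sigma_xNU'(s_\eta)
=-\kappa|\partial_\theta|\,\frac{\sinh\big(\nu|\partial_\theta|(S-s_\eta)_+\big)}{\cosh(\nu|\partial_\theta|S)} .
\]
Since $\nu s_\eta\to0$ and $\nu S\to\alpha\kappa/(4\pi\sigma_x)$, this tends to $-\D$.
\end{proof}

\section{Analysis of the Empirical Measure}\label{sec:emp}

The aim of this section is the following approximate weak formulation. For $r>0$ and a curve of measures $\mu$ with spatial marginal $\rho$, set
\[
\mathcal I^r_\psi(\mu)(t)=\langle\mu_0,\psi\rangle+\int_0^t\langle\mu_{t'},\A[\varphi_r*\rho_{t'}]\psi\rangle\,\dd t'.
\]

\begin{prop}\label{prop:approx}
Assume (H) and \eqref{eq:alpha}. For every trigonometric polynomial $\psi$,
\[
\lim_{r\to0}\ \limsup_{N\to\infty}\ \sup_{t\le T}\ \E\big|\langle\mu^N_t,\psi\rangle-\mathcal I^r_\psi(\mu^N)(t)\big|=0 .
\]
\end{prop}

For fixed $r$, the quantity inside the expectation is bounded. In the proof we may therefore use the system with kernel $b^N$. Lemma~\ref{lem:mom} applies to it, since the drift of the positions is unchanged.

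\subsection{Corrected test functions}

A single corrector is not enough. The corrector attached to one neighbor is acted on by the torque of a second neighbor, whose $L^1$ norm may be as large as $N^3$. We remove this term with a second corrector of much smaller range. Fix
\[
\eta=N^{-1/4},\qquad\delta=N^{-3},\qquad P=\Gamma_\eta,\qquad Q=\Gamma_\delta .
\]

\begin{lem}\label{lem:ito}
Let
\[
Y^i_t=\Big(\A_0\psi+\frac1N\sum_{j\ne i}R_\eta(X^i_t-X^j_t)\psi\Big)(X^i_t,\Theta^i_t).
\]
Then
\[
\sup_{t\le T}\E\Big|\langle\mu^N_t-\mu^N_0,\psi\rangle-\frac1N\sum_i\int_0^tY^i_{t'}\,\dd t'\Big|\to0 .
\]
\end{lem}

\begin{proof}
Tag the first ant. Use the variables $(x,\theta)=(x_1,\theta_1)$ and $z_j=x_1-x_j$, and write $P_j=P(z_j)$, $Q_k=Q(z_k)$. Define
\[
\Psi^1=\psi+\sum_jP_j\psi+\sum_{j\ne k}Q_kP_j\psi,
\]
and define $\Psi^i$ by symmetry. Away from collisions, these functions are $C^{1,1}$. They are smooth outside the sets $\{|z_j|=\bar\eps\}$, on which the process spends no time. It\^o's formula therefore applies to $\frac1N\sum_i\Psi^i$.

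Put $\bar P=|P|+|\nabla P|$ and $\bar Q=|Q|+|\nabla Q|$. By Lemma~\ref{lem:corr}(a),
\begin{equation}\label{eq:PQ}
N\|\bar P\|_1+N\|\bar Q\|_1+[P]+[Q]\le C\eta L,\qquad[\bar P]+[\bar Q]\le C .
\end{equation}
Lemma~\ref{lem:mom}(a) then gives $\E|\Psi^1-\psi|\le C\eta L\to0$ at each time. It remains to estimate the drift and the martingale.

\emph{The drift.} On functions of $(x,\theta,z_2,\dots,z_N)$, the generator of the system is
\[
\A_0+\sum_l\mathcal T_l+\sum_j\big(2\sigma_x\nabla_x+\lambda(v_{\theta_1}-v_{\theta_j})\big)\cdot\nabla_{z_j}+\sigma_x\sum_{j\ne k}\nabla_{z_j}\cdot\nabla_{z_k},
\]
where $\mathcal T_l$ is $\mathcal T$ in the variables $(z_l,\theta)$. Apply to $\Psi^1$ all the terms except $\sum_l\mathcal T_l$. The result is $\A_0\psi$, plus an error bounded by
\[
C\sum_j\bar P(z_j)+C\sum_{j\ne k}\bar Q(z_k)\bar P(z_j).
\]
By \eqref{eq:PQ}, its expectation is at most $C\eta L$.

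For the remaining term, we use $\mathcal T_l(I+P_l)=R_\eta(z_l)/N$ and $\mathcal T_l(I+Q_l)=R_\delta(z_l)/N$. This gives the identity
\begin{align*}
\sum_l\mathcal T_l\Psi^1={}&\frac1N\sum_lR_\eta(z_l)\psi+\frac1N\sum_{l\ne j}R_\delta(z_l)P_j\psi\\
&+2\sigma_x\sum_{j\ne k}Q_k(\Delta P)(z_j)\psi+\frac\chi N\sum_{j\ne k}\sum_{l\ne k}b^N(z_l,\theta)\,\partial_\theta Q_kP_j\psi .
\end{align*}
The first sum is the one in $Y^1$. By Lemma~\ref{lem:mom}(a), Lemma~\ref{lem:corr} and \eqref{eq:bL1}, the other three have expected absolute values at most, respectively,
\begin{gather*}
CN\|R_\delta\|_1\|P\|_1\le C\eta^2L^2,\qquad CN^2\|Q\|_1\|\Delta P\|_1\le CN\delta^2L,\\
CN^2\|b^N\|_1\|Q\|_1\le CN^4\delta^2L .
\end{gather*}
In the last bound we used $|P|\le C$. All three tend to zero.

\emph{The martingale.} We treat the three parts of $\frac1N\sum_i\Psi^i$ separately. The part containing only $\psi$ has quadratic variation $O(1/N)$.

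For the part with one corrector, the gradient in the variables of ant $l$ is bounded by
\[
\frac CN\sum_{j\ne l}\big(\bar P(x_l-x_j)+\bar P(x_j-x_l)\big).
\]
By Lemma~\ref{lem:mom}(b), its expected quadratic variation is at most $CN\cdot N^{-2}[\bar P]^2\le C/N$.

For the part with two correctors, Minkowski's inequality reduces the estimate to $i=1$. The gradient of $\sum_{j\ne k}Q_kP_j\psi$ in all the variables has norm at most
\[
C\sum_{j\ne k}\big(|Q_k|\bar P(z_j)+\bar Q(z_k)|P_j|\big).
\]
By Lemma~\ref{lem:mom}(b) and \eqref{eq:PQ}, the $L^2(\Pp)$ norm of this sum is at most $C\eta L$. Hence the local martingale is a square-integrable martingale, and it tends to zero in $L^2(\Pp)$.
\end{proof}

\subsection{Identification of the drift}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Fix $r<1/8$, take $N$ so large that $\eta,\bar\eps<r$, and set $K_r=\chi b_r\partial_\theta-\varphi_r\D$. Then
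\[
\big(\A[\varphi_r*\rho^N]\psi\big)(X^i,\Theta^i)=\Big(\A_0\psi+\frac1N\sum_jK_r(X^i-X^j)\psi\Big)(X^i,\Theta^i).
\]
The term $j=i$ is $O(1/N)$ for fixed $r$. By Lemma~\ref{lem:ito} and exchangeability, it suffices to bound the time integral of $\E|\frac1N\sum_j(R_\eta-K_r)(Z^j_t)|$.

Let $J_N=\int_{\mathcal C_\eta}R_\eta\,\dd z$. We decompose $R_\eta-K_r=F_1+F_2+F_3+F_4$, where
\begin{align*}
F_1&=a|z|^{-2}\big(\zeta_0(|z|/\bar\eps)\one_{|z|\ge\eta}-\zeta_0(|z|/r)\big)V,\\
F_2&=R_\eta\one_{\mathcal C_\eta}-\varphi_\eta J_N,\qquad\qquad F_3=(\varphi_r-\varphi_\eta)\D,\\
F_4&=R_\eta\one_{|z|<\eta/2}+(\beta_{\eps_N}\one_{|z|\ge\eta}-\beta_r)\partial_\theta+\varphi_\eta(J_N+\D).
\end{align*}
To the first three we apply Lemma~\ref{lem:mom}(c), entry by entry.

The kernel $F_1$ is supported in $\{|z|\le r\}$, is bounded by $C\max(|z|,\eta)^{-2}$, and has zero mean on every circle. We split it into the disc $\{|z|<\eta\}$ and dyadic annuli. A piece of radius $\varrho$ has $L^1$ norm at most $C$ and $L^2$ norm at most $C/\varrho$. Summing over the pieces, $F_1$ contributes at most
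\[
C\big(t^{-1/8}r^{1/4}+N^{-1/2}\eta^{-1}\big).
\]
The same bound holds for $F_3$, which has zero integral. The kernel $F_2$ has zero integral, is supported in $\{|z|\le\eta\}$, and is bounded by $CL\eta^{-2}$. It contributes at most $CL(t^{-1/8}\eta^{1/4}+N^{-1/2}\eta^{-1})$.

Finally, $\limsup_N\|F_4\|_1\le C\|\beta_0-\beta_r\|_1$ by Lemmas~\ref{lem:kernel} and~\ref{lem:corr}, and we use Lemma~\ref{lem:mom}(a). Since $N^{-1/2}\eta^{-1}=N^{-1/4}$, the upper limit in the proposition is at most $C(r^{1/4}+\|\beta_0-\beta_r\|_1)$. This vanishes as $r\to0$.
\end{proof}

\subsection{Convergence of the colony}

\begin{prop}\label{prop:compact}
Assume (H) and \eqref{eq:alpha}. Every subsequence has a further subsequence along which the following holds. There is a random weak solution $f$ of \eqref{eq:lim} on $[0,T]$ such that $(\mu^N_0,\mu^N_{t_N})\to(f_0,f_t)$ in law whenever $t_N\to t$ in $[0,T]$.
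\end{prop}

\begin{proof}
Regard $(\mu^N_0,\mu^N)$ as a random element of the Polish space
\[
\mathcal X=\mathcal P(\Omega)\times L^1(0,T;\mathcal P(\Omega)).
\]
For fixed $r$ and $\psi$, the map $\mathcal I^r_\psi:\mathcal X\to C[0,T]$ is continuous. Its range consists of uniformly bounded and uniformly Lipschitz functions, so it is relatively compact.

By Proposition~\ref{prop:approx}, for small $r$ and large $N$, the function $t\mapsto\langle\mu^N_t,\psi\rangle$ is close to this range in $L^1(0,T)$ with high probability. Its laws are therefore tight in $L^1(0,T)$ \cite[Chapter~3, Theorem~2.2]{EK}. Letting $\psi$ run over the characters gives tightness in $\mathcal X$. Any limit $(f_0,f)$ in law satisfies
\begin{equation}\label{eq:limr}
\lim_{r\to0}\E\int_0^T\big|\langle f_t,\psi\rangle-\mathcal I^r_\psi(f)(t)\big|\,\dd t=0 .
\end{equation}

By (H), $\E\|\varphi_r*\rho^N_0\|_2^2\le C+\|\varphi_r\|_2^2/N$. Hence $\rho_0\in L^2$ almost surely. If $\psi$ depends only on $x$, then $\mathcal I^r_\psi$ does not depend on $r$. So \eqref{eq:limr} gives
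\begin{equation}\label{eq:rho}
\partial_t\rho=\sigma_x\Delta\rho-\lambda\nabla\cdot p,\qquad p=\int vf\,\dd\theta,\qquad|p|\le\rho .
\end{equation}
Lemma~\ref{lem:drift} yields $\|\rho_t\|_2\le C\|\rho_0\|_2$. Moreover,
\[
\big|\langle f_t,(\A[\varphi_r*\rho_t]-\A[\rho_t])\psi\rangle\big|\le C\|\rho_t\|_2\|\varphi_r*\rho_t-\rho_t\|_2 .
\]
Thus, almost surely, $\mathcal I^r_\psi(f)$ converges uniformly on $[0,T]$ to the right-hand side of the weak formulation. By \eqref{eq:limr}, $f$ is a weak solution after a modification on a null set of times.

Now let $t_N\to t$. For fixed $r$, $\mathcal I^r_\psi(\mu^N)(t_N)\to\mathcal I^r_\psi(f)(t)$ in law, jointly with $\mu^N_0$ and for finitely many $\psi$. As $r\to0$, the limit tends to $\langle f_t,\psi\rangle$ almost surely. Proposition~\ref{prop:approx} allows us to exchange the two limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
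Hypothesis (H) holds, and $\mu^N_0\to f^0$ in probability. Proposition~\ref{prop:compact} provides a weak solution with datum $f^0$ on each $[0,T]$. It is unique and smooth for $t>0$ by Proposition~\ref{prop:wp} in the Appendix. The limit is therefore deterministic, and $\E\,d(\mu^N_{t_N},f_t)\to0$ whenever $t_N\to t$. Since $f$ is continuous in time, this is \eqref{eq:conv}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If $\tau=0$ or $\alpha=0$, then $\D=0$. Otherwise, suppose that $f$ solves both \eqref{eq:PDE} and \eqref{eq:lim} on $[0,T]$. Then $\rho\,\D f=0$, so $f=\rho/2\pi$. By \eqref{eq:rho}, $\rho$ solves the heat equation and is positive for $t>0$. The second angular harmonic of \eqref{eq:PDE} now gives $\partial_{11}c-\partial_{22}c=\partial_{12}c=0$. On the torus this forces $c$, and hence $\rho$, to be constant. Thus $f^0=\frac1{2\pi}$, which was excluded.
\end{proof}

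\section{Stability of the Homogeneous State}\label{sec:stab}

In this section we prove Theorem~\ref{thm:flat}. Large $\tau$ means large $\kappa$. Unless stated otherwise, constants depend neither on $\kappa$ nor on the solution, and $\|\cdot\|$ is the $L^2$ norm. The idea is that the anticipation torque, however strong, does not distinguish $\theta$ from $\theta+\pi$. The collision term then erases the polarization $p$, and $p$ is the only source of density variations.

Comparing symbols, we have $\D u(\theta)=\mathrm{p.v.}\int_{-\pi}^{\pi}(u(\theta)-u(\theta+y))\,\mathsf k(y)\,\dd y$, with
\[
\mathsf k(y)=\frac\kappa{4\pi\sin^2(y/2)}+\frac\kappa\pi\sum_{n\ge1}n\Big(1-\tanh\frac{\alpha\kappa n}{4\pi\sigma_x}\Big)\cos ny .
\]
The series tends to zero uniformly as $\kappa\to\infty$. We may therefore assume that
\begin{equation}\label{eq:klow}
\mathsf k\ge\frac{\kappa}{8\pi}.
\end{equation}

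Let $f$ be a weak solution. It is smooth for $t>0$ by Proposition~\ref{prop:wp}. It is also positive. Indeed, $\rho>0$ by the parabolic Harnack inequality, since \eqref{eq:rho} has the bounded drift $\lambda p/\rho$. At a zero of $f$ we would have $\partial_tf=0$, while the right-hand side of \eqref{eq:lim} would be positive by \eqref{eq:klow}.

Write $\chi\B[\rho]=\B_1+\B_2$, with $\B_1=\chi v^\perp\cdot\nabla c$. Applying Lemma~\ref{lem:drift} to \eqref{eq:rho} on two consecutive intervals of length $\frac12$, we obtain
\begin{equation}\label{eq:absorb}
\|\rho_t\|_{C^{1/2}}+\|\B_1\|_\infty\le C\qquad\text{for }t\ge1 .
\end{equation}
Let $f^\pm(\theta)=\frac12(f(\theta)\pm f(\theta+\pi))$. Then
\begin{equation}\label{eq:pm}
\begin{gathered}
\partial_tf^\pm=\mathcal Gf^\pm-\lambda v\cdot\nabla_xf^\mp-\partial_\theta(\B_1f^\mp),\\
\mathcal Gw=\sigma_x\Delta_xw+\sigma_\theta\partial_{\theta\theta}w-\partial_\theta(\B_2w)-\rho\,\D w .
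\end{gathered}
\end{equation}

\begin{lem}\label{lem:small}
There is $t_0=t_0(\kappa)\ge2$, independent of the solution, such that
\[
\|\rho_t-1\|_{C^{1/4}}\le C\kappa^{-1/12}\qquad\text{for }t\ge t_0 .
\]
\end{lem}

\begin{proof}
Set $u=f^-/f^+\in(-1,1)$ and $\mathcal J=\int u^2f^+\in[0,1]$. We insert \eqref{eq:pm} in $\mathcal J'=\int(2u\,\partial_tf^--u^2\partial_tf^+)$ and integrate by parts. The terms containing $\B_2$ cancel, and we are left with
\begin{align*}
\mathcal J'={}&-2\int\big(\sigma_x|\nabla_xu|^2+\sigma_\theta|\partial_\theta u|^2\big)f^+
+2\int\big(\lambda v\cdot\nabla_xu+\B_1\partial_\theta u\big)(1-u^2)f^+\\
&-\int\rho f^+\int\big(u(\theta)-u(\theta+y)\big)^2\mathsf k(y)\,\dd y .
\end{align*}
For $t\ge1$, the first line is at most $C$, by Young's inequality and \eqref{eq:absorb}. Since $u$ has zero mean in $\theta$, \eqref{eq:klow} bounds the inner integral from below by $\frac\kappa4u(\theta)^2$. The Cauchy--Schwarz inequality gives $|p|^2\le\rho\int u^2f^+\dd\theta$. Hence $\mathcal J'+\frac\kappa4\|p\|^2\le C$, and
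\[
\int_t^{t+1}\|p\|^2\le C/\kappa\qquad\text{for }t\ge1 .
\]
On the other hand, \eqref{eq:rho} gives
\begin{equation}\label{eq:E1}
\frac{\dd}{\dd t}\|\rho-1\|^2\le-\sigma_x\|\nabla\rho\|^2+C\|p\|^2 .
\end{equation}
By the Poincar\'e and Gr\"onwall inequalities, $\|\rho_t-1\|^2\le C/\kappa$ for $t\ge t_0(\kappa)$. We conclude by interpolation with \eqref{eq:absorb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
(a) Let $t\ge t_0$. By Lemma~\ref{lem:small} and the Schauder estimates, $\|\partial_\theta\B_2\|_\infty\le C\kappa^{11/12}$ and $\rho$ is uniformly close to $1$. For large $\kappa$ and any $w$ with zero mean in $\theta$, \eqref{eq:klow} then gives
\[
\langle\mathcal Gw,w\rangle\le-\sigma_x\|\nabla_xw\|^2-\sigma_\theta\|\partial_\theta w\|^2-\frac\kappa8\|w\|^2 .
\]
Put $g=f^+-\rho/2\pi$. Testing \eqref{eq:pm} against $g$ and $f^-$, we obtain
\begin{align*}
\frac12\frac{\dd}{\dd t}\|g\|^2&=\langle\mathcal Gg,g\rangle-\tfrac1{2\pi}\langle\rho\,\partial_\theta\B_2,g\rangle+\langle f^-,\lambda v\cdot\nabla_xg+\B_1\partial_\theta g\rangle,\\
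\frac12\frac{\dd}{\dd t}\|f^-\|^2&=\langle\mathcal Gf^-,f^-\rangle-\big\langle\lambda v\cdot\nabla_x(g+\tfrac\rho{2\pi})+\tfrac\rho{2\pi}\partial_\theta\B_1,f^-\big\rangle+\langle\B_1g,\partial_\theta f^-\rangle .
\end{align*}
We have $\|\partial_\theta\B_1\|\le C\|\nabla\rho\|$ and $\|\partial_\theta\B_2\|\le C\kappa\|\nabla\rho\|$. Young's inequality yields
\begin{align*}
\frac{\dd}{\dd t}\|g\|^2&\le-\sigma_x\|\nabla_xg\|^2-\frac\kappa8\|g\|^2+C\kappa\|\nabla\rho\|^2+C\|f^-\|^2,\\
\frac{\dd}{\dd t}\|f^-\|^2&\le-\frac\kappa8\|f^-\|^2+\frac C\kappa\big(\|\nabla_xg\|^2+\|\nabla\rho\|^2\big)+C\|g\|^2 .
\end{align*}
For $0<A\le1\le\kappa$, let $\mathcal E=\|\rho-1\|^2+\frac A\kappa\|g\|^2+A^2\|f^-\|^2$. We combine the last two inequalities with \eqref{eq:E1} and $\|p\|\le C\|f^-\|$:
\begin{align*}
\mathcal E'\le{}&-(\sigma_x-CA)\|\nabla\rho\|^2-\frac A\kappa(\sigma_x-CA)\|\nabla_xg\|^2\\
&-A\Big(\frac18-CA\Big)\|g\|^2-\Big(\frac{A^2\kappa}8-C\Big)\|f^-\|^2 .
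\end{align*}
Choose $A$ small, and then $\kappa$ large. This gives $\mathcal E'\le-2c_0\mathcal E$ for some $c_0>0$. By Proposition~\ref{prop:wp}, $\|f_t\|$ is bounded on $[2,t_0]$ by a constant that depends on $\kappa$ but not on the solution. This proves (a).

(b) By Theorem~\ref{thm:main} and (a), it suffices to show that $\E\,d(\mu^N_{t_N},\frac1{2\pi})\to0$ whenever $t_N\to\infty$. Fix $T\ge2$ and restart the system at time $t_N-T$. Lemma~\ref{lem:drift}, applied on the preceding unit time interval, shows that (H) holds at that time. By Proposition~\ref{prop:compact}, every limit in law of $\mu^N_{t_N}$ is the value at time $T$ of a random weak solution. Part (a) gives $\limsup_N\E\,d(\mu^N_{t_N},\frac1{2\pi})\le Ce^{-c_0T}$, with $C$ independent of $T$. We let $T\to\infty$.

(c) This is Lemma~\ref{lem:eig} in the Appendix.
\end{proof}

\appendix
\section{Uniqueness and Regularity}

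\begin{prop}\label{prop:wp}
Weak solutions of \eqref{eq:lim} are smooth for $t>0$. For $t\ge2$, $\|f_t\|_\infty$ is bounded by a constant that depends only on the parameters. There is at most one weak solution with a given datum whose spatial density is bounded.
\end{prop}

\begin{proof}
Let $E_t=e^{t(\sigma_x\Delta_x+\sigma_\theta\partial_{\theta\theta})}$. Solving the weak formulation mode by mode gives
\[
f_t=E_tf_0-\int_0^t\Big(\nabla_xE_{t-t'}\cdot(\lambda vf)+\partial_\theta E_{t-t'}(\chi\B[\rho]f)+\D E_{t-t'}(\rho f)\Big)\dd t',
\]
where $f$ and $\rho$ are evaluated at time $t'$. On bounded time intervals, the kernels of $\nabla_xE_t$ and $\partial_\theta E_t$ have $L^1$ norm at most $Ct^{-1/2}$. That of $\D E_t$ has $L^1$ norm at most $Ct^{-3/4}$. This follows from Plancherel's identity in $\theta$, since the symbol of $\D$ is at most $\kappa|n|$.

By \eqref{eq:rho}, Lemma~\ref{lem:drift} and the Schauder estimates, $\rho$ and $\B[\rho]$ are bounded away from $t=0$. For $t\ge1$ the bound does not depend on the solution. For $q>1$ close to $1$, the $L^q$ norms of the three kernels are integrable in time. Finitely many applications of the Duhamel formula, started at positive times, therefore improve $f$ from a measure to a bounded function. This gives the stated bound.

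Next, $H^\sigma\cap L^\infty$ is an algebra, and $f\mapsto\B[\rho]$ is bounded on $H^\sigma$. So the same formula improves $H^\sigma$ to $H^{\sigma+1/2}$ for every $\sigma\ge0$. Smoothness follows.

Finally, let $f,f'$ be two solutions with the same datum and $\rho_0\in L^\infty$. Lemma~\ref{lem:drift} gives $\rho,\rho'\le C$ and $\|\B[\rho_t]\|_\infty\le Ct^{-1/4}$. Let $e(t)$ be the norm of $f_t-f'_t$ in $L^2_x(L^1_\theta)$. It is bounded, and it dominates $\|\rho_t-\rho'_t\|_2$. Write
\[
\B[\rho]f-\B[\rho']f'=\B[\rho](f-f')+\B[\rho-\rho']f',
\]
and similarly for $\rho f-\rho'f'$. In $L^2_x(L^1_\theta)$, these two differences are bounded by $Ct^{-1/4}e(t)$ and $Ce(t)$, respectively. Hence
\[
e(t)\le C\int_0^t\Big((t-t')^{-1/2}(t')^{-1/4}+(t-t')^{-3/4}\Big)e(t')\,\dd t'\le Ct^{1/4}\sup_{[0,t]}e .
\]
Thus $e=0$ on a short interval, and we iterate.
\end{proof}

\section{Linear Instability without Collisions}

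For small diffusions, the following instability is contained in \cite{RW25}. We need it for arbitrary diffusions.

\begin{lem}\label{lem:eig}
Fix all the parameters except $\tau$. For all large $\tau$, the linearization of \eqref{eq:PDE} at $\frac1{2\pi}$ has a positive eigenvalue.
\end{lem}

\begin{proof}
Let $k=2\pi$ and $\mu\ge0$. The operator
\[
M_\mu=\mu+\sigma_xk^2-\sigma_\theta\partial_{\theta\theta}+i\lambda k\cos\theta
\]
is coercive and equal to its transpose. The function $e^{ikx_1}\hat\phi(\theta)$ is an eigenfunction with eigenvalue $\mu$ if
\[
M_\mu\hat\phi=\frac{\chi\,(ik\cos\theta-\tau k^2\cos2\theta)}{2\pi(\gamma+\sigma_ck^2)},\qquad\int\hat\phi\,\dd\theta=1 .
\]
Write the even function $w=M_\mu^{-1}1$ as $\sum_n(-i)^{|n|}w_{|n|}e^{in\theta}$. Testing the first equation against $w$, the second one becomes
\begin{equation}\label{eq:disp}
\frac{\chi}{\gamma+\sigma_ck^2}\big(kw_1(\mu)+\tau k^2w_2(\mu)\big)=1 .
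\end{equation}
With $d_n=\mu+\sigma_xk^2+\sigma_\theta n^2$, the coefficients solve
\[
d_0w_0+\lambda kw_1=1,\qquad d_nw_n=\tfrac{\lambda k}2(w_{n-1}-w_{n+1})\quad(n\ge1).
\]
They are real by uniqueness, and they do not depend on $\tau$. Multiplying by $w_n$ and summing over $n\ge j\ge1$ gives
\[
\tfrac{\lambda k}2w_{j-1}w_j=\sum_{n\ge j}d_nw_n^2 .
\]
This sum is positive, since otherwise the recursion would force $w=0$. So all the $w_n$ have the same sign, and the equation for $n=0$ shows that they are positive. For large $\tau$, the left-hand side of \eqref{eq:disp} therefore exceeds $1$ at $\mu=0$. It is continuous and tends to $0$ as $\mu\to\infty$, so \eqref{eq:disp} has a positive root.
\end{proof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{BRT} C.~Bertucci, M.~Rakotomalala and M.~Toma\v{s}evi\'c. Curvature in chemotaxis: A model for ant trail pattern formation. arXiv:2408.13363.

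\bibitem{BDJ} D.~Bresch, M.~Duerinckx and P.-E.~Jabin. A duality method for mean-field limits with singular interactions. Preprint, 2024.

\bibitem{BBW} M.~Bruna, M.~Burger and O.~de Wit. Lane formation and aggregation spots in a model of ants. arXiv:2401.15046.

\bibitem{BSW} M.~Bruna, M.~Schmidtchen and O.~de Wit. Convergence of a finite volume scheme for a model for ants. arXiv:2503.24001.

\bibitem{CRT} N.~Cazacu, A.~Richard and M.~Toma\v{s}evi\'c. Uniform-in-time propagation of chaos for singular $L^k$ interaction kernels with rates. arXiv:2610.15852.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{FHM} N.~Fournier, M.~Hauray and S.~Mischler. Propagation of chaos for the 2D viscous vortex model. \emph{J. Eur. Math. Soc.} 16 (2014).

\bibitem{FJ} N.~Fournier and B.~Jourdain. Stochastic particle approximation of the Keller--Segel equation and two-dimensional generalization of Bessel processes. \emph{Ann. Appl. Probab.} 27 (2017).

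\bibitem{HR} A.~Hammond and F.~Rezakhanlou. The kinetic limit of a system of coagulating planar Brownian particles. arXiv:math/0507522.

\bibitem{JW} P.-E.~Jabin and Z.~Wang. Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels. \emph{Invent. Math.} 214 (2018).

\bibitem{NN} P.~T.~Nam and T.~T.~Nguyen. Propagation of chaos with singular potentials: A weighted duality approach. arXiv:2611.25687.

\bibitem{NS} Q.~H.~Nguyen and S.~Serfaty. Singular mean-field limits via a multiscale mollification metric. arXiv:2607.10686.

\bibitem{Oe} K.~Oelschl\"ager. A law of large numbers for moderately interacting diffusion processes. \emph{Z. Wahrsch. Verw. Gebiete} 69 (1985).

\bibitem{PSV} G.~C.~Papanicolaou, D.~W.~Stroock and S.~R.~S.~Varadhan. Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}, Duke University, 1977.

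\bibitem{RW25} M.~Rakotomalala and O.~de Wit. Existence and dimensional lower bound for the global attractor of a PDE model for ant trail formation. arXiv:2504.01765.

\bibitem{RW26} M.~Rakotomalala and O.~de Wit. Existence of spot and lane stationary solutions for an ant active matter PDE model. arXiv:2601.16820.

\bibitem{Sa1} I.~Sauzedde. L\'evy area without approximation. arXiv:2101.03992.

\bibitem{Sa2} I.~Sauzedde. Brownian windings, stochastic Green's formula and inhomogeneous magnetic impurities. arXiv:2301.00551.

\bibitem{Sp} F.~Spitzer. Some theorems concerning 2-dimensional Brownian motion. \emph{Trans. Amer. Math. Soc.} 87 (1958).

\bibitem{Sz} A.-S.~Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991.

\end{thebibliography}

\end{document}
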